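\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\Fsd}{F_{\mathrm{sd}}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}

\title{Tightness and the Cardinality of Hausdorff SDL Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandes and Maciel Messias proved that \(|X|\leq2^{t(X)H\psi(X)}\)
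for Hausdorff SDL spaces. We show that the stronger inequality
\(|X|\leq2^{H\psi(X)}\) for these spaces is independent of ZFC. In ZFC
we prove the bound \(|X|\leq2^{<2^{H\psi(X)}}\), which does not involve
tightness and equals \(2^{H\psi(X)}\) under GCH. This bound is
consistently attained by a zero-dimensional SDL space with countable
Hausdorff pseudocharacter and cardinality \(2^{<\cc}=2^{\cc}\). We also
extend \(|X|\leq2^{\chi(X)}\) from SDL spaces to all Hausdorff strongly
cellular--Lindelöf spaces, which answers a question of Bella and
Spadaro on cellular-compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

SDL spaces, introduced by Bella and Spadaro~\cite{BSsdl}, are the
spaces in which strongly discrete sets have Lindelöf closures.
Fernandes and Maciel Messias \cite[Theorem 4.1]{FM} recently settled
two questions from that paper by proving
\begin{equation}\label{eq:FM}
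 |X|\leq2^{t(X)H\psi(X)}
\end{equation}
for Hausdorff SDL spaces. For Lindelöf spaces, Hodel~\cite{Hodel} had
obtained the same bound without the tightness. It is therefore natural
to ask whether all Hausdorff SDL spaces satisfy
\begin{equation}\label{eq:clean}
 |X|\leq2^{H\psi(X)}.
\end{equation}

Hodel's result was extended by Bella, Carlson, and Spadaro~\cite{BCS},
who replaced the Lindelöf degree by the piecewise weak Lindelöf degree
for closed sets. The proof of \eqref{eq:FM} uses a bounded form of that
covering property, and tightness is needed to establish it. In another
direction, Bella and Spadaro~\cite{BSadl} assumed \(2^{<\cc}=\cc\) to
bound by \(\cc\) the size of almost discretely Lindelöf Hausdorff
spaces with countable tightness and countable closed pseudocharacter.

We show that ZFC does not decide \eqref{eq:clean}, and we find a bound
without tightness that it does prove. Write \(\Fsd(X)\) for the
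supremum of the sizes of the strongly discrete free sequences in \(X\);
in an SDL space this is at most \(t(X)\). Theorem~\ref{thm:main}
strengthens \eqref{eq:FM} to
\[
 |X|\leq\min\bigl\{2^{\Fsd(X)H\psi(X)},\ 2^{<2^{H\psi(X)}}\bigr\}.
\]
Thus \eqref{eq:clean} holds under GCH. On the other hand,
Theorem~\ref{thm:example} provides models with a zero-dimensional SDL
space such that
\[
 H\psi(X)=\omega\qquad\text{and}\qquad |X|=2^{<\cc}>\cc .
\]
There \(\cc\) can be the successor of any uncountable regular cardinal,
and \(|X|\) can be arbitrarily large. The method of the upper bound also
gives, in ZFC, \(|X|\leq2^{\chi(X)}\) for every Hausdorff strongly
cellular--Lindelöf space (Theorem~\ref{thm:cell}). This contains both
answers given in \cite{FM} and settles
\cite[Question 1.2(2)]{BSsdl}.

The upper bound combines the end-homogeneous sequences of Erd\H{o}s and
Rado~\cite{ER} with the free-sequence construction of \cite{BSsdl,FM}
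and an enumeration argument in the spirit of \cite{BSadl}. The example
is built in two steps. The first replaces nodes of a tree by sets of
reals, an idea used by Dow~\cite{Dow} and Usuba~\cite{Usuba} for
Lindelöf spaces with points \(G_\delta\). The second assembles finite
powers of the resulting space into a space of small cellularity; its
use of finite supports is modeled on Uspenskii's
space~\cite{Uspenskii}.

\section{Preliminaries}

Cardinal functions take infinite values, and our notation for them is
that of \cite{Juhasz}. Thus \(t\), \(\chi\), \(\pi\chi\), \(\psi_c\),
\(L\), and \(c\) denote tightness, character, \(\pi\)-character, closed
pseudocharacter, Lindelöf degree, and cellularity. We write
\(\cc=2^\omega\) and \(2^{<\mu}=\sup\{2^{|\alpha|}:\alpha<\mu\}\), so
that \(2^{<\kappa^+}=2^\kappa\).

A set \(D\subseteq X\) is \emph{strongly discrete} if its points have
pairwise disjoint open neighborhoods in \(X\). A \emph{cellular family}
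is a disjoint family of nonempty open sets. The space is
\emph{strongly cellular--Lindelöf} (respectively,
\emph{cellular-compact}) if each cellular family has all its members
met by a single closed Lindelöf (respectively, compact) subspace. Every
SDL space is strongly cellular--Lindelöf, and so is every Hausdorff
cellular-compact space.

A sequence \(\langle x_\alpha:\alpha<\mu\rangle\) is \emph{free} if
each initial segment and the complementary final segment have disjoint
closures. Let \(\Fsd(X)\) be the least infinite cardinal \(\kappa\) such
that no free sequence of length \(\kappa^+\) in \(X\) has strongly
discrete range. A Lindelöf space of tightness at most \(\kappa\) has no
free sequence of length \(\kappa^+\); see \cite[Lemma 2.1]{FM}. Hence
\(\Fsd(X)\leq t(X)\) when \(X\) is SDL.

For a Hausdorff space \(X\), the \emph{Hausdorff pseudocharacter}
\(H\psi(X)\) is the least infinite \(\kappa\) for which there are open
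neighborhoods \(U_i(x)\), \(i<\kappa\), of each \(x\in X\) such that
\[
 x\neq y\quad\Longrightarrow\quad
 U_i(x)\cap U_j(y)=\varnothing\ \text{ for some }i,j<\kappa.
\]
Clearly \(H\psi(X)\leq\chi(X)\), and \(H\psi\) does not increase on
subspaces. We shall use Hodel's inequalities for Hausdorff spaces
\cite{Hodel} (see also \cite{BCS}):
\begin{equation}\label{eq:Hodel}
 |X|\leq2^{L(X)H\psi(X)},\qquad |X|\leq2^{c(X)H\psi(X)}.
\end{equation}

Whenever \(H\psi(X)\leq\kappa\), we fix neighborhoods as above, with
each family \(\{U_i(x):i<\kappa\}\) closed under finite intersections.
A \emph{code} for \(z\in X\) is a pair
\((\langle a_j:j<\kappa\rangle,R)\), where \(a_j\in U_j(z)\) for all
\(j\) and \(R=\{(i,j):a_j\in U_i(z)\}\). It is a code \emph{in \(A\)}
if every \(a_j\) lies in \(A\). The next lemma restates an argument
from \cite{BCS}.

\begin{lemma}\label{lem:code}
Distinct points have no common code, and every point of \(\cl A\) has a
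code in \(A\). In particular, \(|A|\leq2^\kappa\) implies
\(|\cl A|\leq2^\kappa\).
\end{lemma}

\begin{proof}
Suppose that \((\langle a_j\rangle,R)\) is a code for both \(z\) and
\(z'\), and that \(U_i(z)\cap U_{i'}(z')=\varnothing\). Take \(j\) with
\(U_j(z)=U_i(z)\cap U_{i'}(z)\). Then \(a_j\in U_i(z)\) and
\((i',j)\in R\). The latter gives \(a_j\in U_{i'}(z')\), which is
impossible. The other assertions are immediate.
\end{proof}

\section{A lemma on strongly discrete sequences}

All our upper bounds come from the following lemma. It is stated for a
subset \(Y\) of the space because Theorem~\ref{thm:cell} requires this.
Closures, freeness, and strong discreteness refer to \(X\).

\begin{lemma}\label{lem:key}
Let \(X\) be Hausdorff with \(H\psi(X)\leq\kappa\), and let
\(Y\subseteq X\) be a set whose strongly discrete subsets have Lindelöf
closures. Suppose that \(\mu\) is a cardinal with \(\cf\mu>\kappa\) and
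\(|Y|>2^{<\mu}\). Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(Y\) contains a free sequence of length \(\mu\) with strongly
discrete range;
\item \(\mu\neq2^\kappa\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(\alpha<\mu\), let \(\nu_\alpha=|\alpha|+\kappa\). Take a large
regular \(\Theta\) and an increasing chain
\(\langle M_\alpha:\alpha<\mu\rangle\) of elementary submodels of
\(H(\Theta)\), containing \(X\), \(Y\), and the map
\((x,i)\mapsto U_i(x)\), such that
\[
 \kappa+1\subseteq M_\alpha,\qquad |M_\alpha|=2^{\nu_\alpha},\qquad
 [M_\alpha]^{\leq\nu_\alpha}\subseteq M_\alpha .
\]
The union of the chain has size at most \(2^{<\mu}\), so it omits some
\(p\in Y\). Put \(F_\alpha=X\cap M_\alpha\). Every code in \(F_\alpha\)
is an element of \(M_\alpha\). By Lemma~\ref{lem:code} and
elementarity, a point with such a code belongs to \(F_\alpha\). In
particular, \(F_\alpha\) is closed.

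For \(z\neq p\), choose \(i(z),j(z)<\kappa\) such that
\(U_{i(z)}(p)\) misses \(V_z=U_{j(z)}(z)\). We define points
\(x_\alpha\in Y\cap F_\alpha\) and sets
\(A_\alpha\in[F_\alpha]^{\leq\kappa}\) by recursion on \(\alpha<\mu\).
At stage \(\alpha\), we first choose \(A_\alpha\) by a rule to be
specified below. Let \(D^\alpha=\{x_\beta:\beta<\alpha\}\). We then
choose \(x_\alpha\in Y\cap F_\alpha\) so that
\begin{equation}\label{eq:step}
 U_{i(z)}(x_\alpha)\cap V_z=\varnothing
 \qquad\text{for all }
 z\in D^\alpha\cup\bigcup_{\beta\leq\alpha}A_\beta .
\end{equation}
This is possible by elementarity. Indeed, the relevant triples
\((z,i(z),j(z))\) form a subset of \(M_\alpha\) of size at most
\(\nu_\alpha\), hence an element of \(M_\alpha\), and \(p\) satisfies
the condition required of \(x_\alpha\).

By \eqref{eq:step}, the points \(x_\alpha\) are distinct, and
\begin{equation}\label{eq:avoid}
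 x_\gamma\notin V_z
 \qquad\text{whenever }z\in A_\alpha\text{ and }\alpha\leq\gamma .
\end{equation}
For \(i<\kappa\), let \(D_i=\{x_\alpha:i(x_\alpha)=i\}\). Again by
\eqref{eq:step}, the neighborhoods \(U_i(x)\cap V_x\), for
\(x\in D_i\), are pairwise disjoint. So \(D_i\) is strongly discrete.
The same argument applies at stage \(\alpha\) to the part
\(D_i\cap D^\alpha\) already constructed.

For (a), use the following rule. Each \(\cl{D_i\cap D^\alpha}\) is a
Lindelöf subset of \(F_\alpha\). Choose
\(A_\alpha\in[F_\alpha]^{\leq\kappa}\) so that
\(O_\alpha=\bigcup\{V_z:z\in A_\alpha\}\) contains all these \(\kappa\)
closures. By \eqref{eq:avoid}, the open set \(O_\alpha\) contains no
\(x_\gamma\) with \(\gamma\geq\alpha\). Hence each \(D_i\), listed in
the order of construction, is free. As \(\cf\mu>\kappa\), one of these
sequences has length \(\mu\).

For (b), suppose that \(\mu=2^\kappa\). There are \(\mu\) pairs
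\((g,R)\) with \(g:\kappa\to\mu\) and \(R\subseteq\kappa\times\kappa\).
List them as \(\langle(g_\alpha,R_\alpha):\alpha<\mu\rangle\), each
pair occurring cofinally often. This time, set \(A_\alpha=\{z\}\) if
the range of \(g_\alpha\) is contained in \(\alpha\) and
\((\langle x_{g_\alpha(j)}:j<\kappa\rangle,R_\alpha)\) is a code for a
point \(z\). Such a point is unique and lies in \(F_\alpha\). Otherwise
set \(A_\alpha=\varnothing\).

Let \(D=\{x_\alpha:\alpha<\mu\}\). Every \(z\in\cl D\) has a code in
\(D\), and the indices occurring in that code are bounded in \(\mu\).
Thus \(z\in A_{\alpha(z)}\) for some \(\alpha(z)<\mu\). Since each
\(\cl{D_i}\) is Lindelöf, there is \(A\in[\cl D]^{\leq\kappa}\) with
\(D\subseteq\bigcup_{z\in A}V_z\). Take \(\gamma<\mu\) above all
\(\alpha(z)\) with \(z\in A\). By \eqref{eq:avoid}, the point
\(x_\gamma\) is not covered, a contradiction.
\end{proof}

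\section{The cardinal inequality and its consequences}

\begin{theorem}\label{thm:main}
Every Hausdorff SDL space \(X\) satisfies
\[
 |X|\leq\min\bigl\{2^{\Fsd(X)H\psi(X)},\ 2^{<2^{H\psi(X)}}\bigr\}
 \leq2^{t(X)H\psi(X)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} with \(Y=X\) and \(\kappa=H\psi(X)\).
Part~(a), with \(\mu=(\Fsd(X)\cdot\kappa)^+\), gives
\(|X|\leq2^{\Fsd(X)\kappa}\). By K\H{o}nig's theorem
\(\cf(2^\kappa)>\kappa\), so part~(b) gives \(|X|\leq2^{<2^\kappa}\).
The last inequality holds because \(\Fsd(X)\leq t(X)\).
\end{proof}

\begin{corollary}\label{cor:gch}
If \(2^{<2^\kappa}=2^\kappa\), then Hausdorff SDL spaces with
\(H\psi(X)=\kappa\) have cardinality at most \(2^\kappa\). In
particular, GCH implies \eqref{eq:clean} for all Hausdorff SDL spaces,
and Martin's Axiom implies it when \(H\psi(X)=\omega\).
\end{corollary}

Already in ZFC, Theorem~\ref{thm:main} can give a smaller bound than
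\eqref{eq:FM}. Refine the real line by declaring all sets of size less
than \(\cc\) closed. Strongly discrete sets in this space are countable
and closed, so it is SDL, with \(\Fsd=H\psi=\omega\) and \(t=\cc\). The
two bounds are \(\cc\) and \(2^{\cc}\).

We next weaken the SDL hypothesis. In \cite{BSsdl,FM}, strongly
cellular--Lindelöf spaces are treated when every point has a disjoint
local \(\pi\)-base. We show that such \(\pi\)-bases always exist outside
a small closed set.

\begin{theorem}\label{thm:cell}
Every Hausdorff strongly cellular--Lindelöf space \(X\) satisfies
\[
 |X|\leq2^{t(X)\pi\chi(X)H\psi(X)}\leq2^{\chi(X)}.
\]
\end{theorem}

\begin{proof}
Let \(\kappa=t(X)\pi\chi(X)H\psi(X)\); note that
\(\kappa\leq\chi(X)\). Let \(\mathcal G\) be maximal among the cellular
families whose members have cellularity at most \(\kappa\). Some
Lindelöf subspace meets every member of \(\mathcal G\), so the first
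inequality in \eqref{eq:Hodel} gives \(|\mathcal G|\leq2^\kappa\). By
the second, each member has size at most \(2^\kappa\).
Lemma~\ref{lem:code} now yields
\(|\cl{\bigcup\mathcal G}|\leq2^\kappa\). It remains to bound the open
set \(Y=X\setminus\cl{\bigcup\mathcal G}\). By maximality, each
nonempty open subset of \(Y\) contains a cellular family of size
\(\kappa^+\).

Let \(y\in W\subseteq Y\) with \(W\) open, and let
\(\{P_\xi:\xi<\kappa\}\) be a local \(\pi\)-base at \(y\) consisting of
subsets of \(W\). We disjointify it by the refinement argument of
Balcar and Vojt\'a\v{s}~\cite{BV}. Start with the empty cellular
family. At step \(\xi<\kappa\), if at most \(\kappa\) members of the
current family meet \(P_\xi\), discard them and insert \(\kappa^+\)
disjoint nonempty open subsets of \(P_\xi\). At limits, retain the sets
that have been inserted and not discarded. At most \(\kappa\) sets are
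ever discarded, so every \(P_\xi\) meets \(\kappa^+\) members of the
final cellular family. Choose distinct members \(O_\xi\) meeting
\(P_\xi\). Then \(\{O_\xi\cap P_\xi:\xi<\kappa\}\) is a disjoint local
\(\pi\)-base at \(y\) inside \(W\).

Now argue as in \cite[Lemma 3]{BSsdl}. Given a strongly discrete
\(D\subseteq Y\), take disjoint open neighborhoods \(W_d\subseteq Y\)
of its points, and a disjoint local \(\pi\)-base at \(d\) inside each
\(W_d\). Together these form a cellular family. A closed Lindelöf set
meeting all its members contains \(D\), so \(\cl D\) is Lindelöf.

If \(|Y|>2^\kappa\), Lemma~\ref{lem:key}(a) therefore gives a free
sequence of length \(\kappa^+\) with Lindelöf closure. This contradicts
\(t(X)\leq\kappa\).
\end{proof}

\begin{corollary}[Answer to Question 1.2(2) of \cite{BSsdl}]
Every Hausdorff cellular-compact space \(X\) satisfies
\(|X|\leq2^{\chi(X)}\).
\end{corollary}

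\section{A tree space with Lindelöf closures}\label{sec:tree}

From now on, \(\theta\) is an uncountable regular cardinal and
\(\lambda>\cc\). For binary sequences \(s\) and \(t\), we write
\(s\wedge t\) for their longest common initial segment. For finite
\(v\), the corresponding basic clopen subset of \({}^\omega2\) is
\([v]\). A \emph{\((\theta,\lambda)\)-tree} is a set
\(T\subseteq{}^{<\theta^+}2\), closed under initial segments, with the
following properties.
\begin{enumerate}[label=(T\arabic*)]
\item \(|T|\leq\cc\), and there is a set \(B\subseteq{}^{\theta^+}2\) of
size \(\lambda\) whose members have all their proper initial segments
in \(T\).
\item If the length of \(t\in{}^{<\theta^+}2\) has uncountable
cofinality and all proper initial segments of \(t\) are in \(T\), then
\(t\in T\).
\item For every countable \(A\subseteq T\), fewer than \(\cc\) members
of \(T\) are unions of subsets of \(A\).
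\end{enumerate}

We shall obtain from such a tree a space with \(\lambda\) isolated
points in whose finite powers all sets of size at most \(\theta\) have
Lindelöf closures. We need a version of the Bernstein sets of
Przymusi\'nski~\cite{Prz}.

\begin{lemma}\label{lem:bernstein}
If \(|\Lambda|\leq\cc\), there are pairwise disjoint sets
\(R_t\subseteq{}^\omega2\) of size \(\cc\), for \(t\in\Lambda\), with
the following property. Let \(J\) be finite, and for \(i\in J\) let
\(t_i\in\Lambda\) and let \(g_i:{}^\omega2\to{}^\omega2\) be a
continuous injection. If \(g_i\) and \(g_j\) have disjoint ranges
whenever \(t_i\neq t_j\), then there are \(\cc\) points \(y\) such that
\(g_i(y)\in R_{t_i}\) for all \(i\in J\).
\end{lemma}

\begin{proof}
List the nonempty systems \(\langle(t_i,g_i):i\in J\rangle\) of this
kind, with \(J\subseteq\omega\), in type \(\cc\), each occurring
\(\cc\) times. When a system is reached, fewer than \(\cc\) reals have
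been used. Choose \(y\) such that no \(g_i(y)\) has been used, and put
each \(g_i(y)\) into \(R_{t_i}\). One-element systems ensure that
\(|R_t|=\cc\).
\end{proof}

Fix a \((\theta,\lambda)\)-tree \(T\) and a set \(B\) as in (T1). Let
\(S\) be the set of members of \(T\) whose length has uncountable
cofinality. Let \(E\) be the set of sequences in
\({}^{<\theta^+}2\setminus T\) that have limit length and have all their
proper initial segments in \(T\). By (T2), these lengths have
cofinality \(\omega\), so \(|E|\leq\cc\). Apply
Lemma~\ref{lem:bernstein} to \(\Lambda=S\cup\{*\}\), and fix an
injection \(h:T\to R_*\). Put
\[
 Z=B\cup E\cup\{(t,r):t\in S,\ r\in R_t\}.
\]
Then \(|Z|=\lambda\). Define the \emph{trunk} \(\hat z\) of \(z\in Z\)
to be \(z\) if \(z\in B\cup E\), and \(t\) if \(z=(t,r)\). For
\(s\in{}^{<\theta^+}2\), let
\[
 C_s=\{z\in Z:s\subsetneq\hat z\}.
\]
This set is empty unless \(s\in T\). Since trunks have limit length,
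\(C_\varnothing=Z\) and \(C_s=C_{s^\frown0}\cup C_{s^\frown1}\). For
\(t\in S\), define \(\pi_t:Z\to{}^\omega2\) by
\[
 \pi_t(z)=
 \begin{cases}
  r,&\text{if }z=(u,r)\text{ with }u\subseteq t,\\
  h(\hat z\wedge t),&\text{otherwise.}
 \end{cases}
\]
Three facts follow directly from the definition.
\begin{enumerate}[label=(P\arabic*)]
\item If \(s\in T\) and \(s\nsubseteq t\), then \(\pi_t\) has constant
value \(h(s\wedge t)\) on \(C_s\).
\item If \(t,t'\in S\) and \(u=t\wedge t'\), then \(\pi_t=\pi_{t'}\)
outside \(C_u\). At each point of \(C_u\), at least one of the two maps
takes the value \(h(u)\).
\item If \(s\subsetneq t\), then \(\pi_t\) maps \(C_s\setminus C_t\)
into
\[
 \{h(u):s\subseteq u\subsetneq t\}\cup
 \bigcup\{R_u:u\in S,\ s\subsetneq u\subseteq t\}.
\]
\end{enumerate}

Give \(Z\) the coarsest topology in which the sets \(C_s\),
\(\pi_t^{-1}[v]\), and \(\{b\}\), for \(b\in B\), are clopen. Then
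\(\{C_s:s\subsetneq e\}\) is a local base at \(e\in E\), and the sets
\begin{equation}\label{eq:base}
 (C_s\setminus C_t)\cap\pi_t^{-1}[r\res n],
 \qquad s\subsetneq t,\quad n<\omega,
\end{equation}
form a local base at \((t,r)\). Indeed, both families are directed, so
it is enough to consider subbasic neighborhoods. The sets \(C_u\),
\(Z\setminus C_u\), and \(Z\setminus\{b\}\) are handled by taking \(s\)
long enough. For \(\pi_{t'}^{-1}[v]\), use (P2) if the point is
\((t,r)\) with \(t\subseteq t'\), and (P1) otherwise. Consequently,
every point of \(Z\) has a clopen local base of size at most \(\theta\).

\begin{lemma}\label{lem:sep}
Every \(z\in Z\) has a decreasing sequence of clopen neighborhoods
\(U_n(z)\) such that, for \(z\neq z'\), we have
\(U_n(z)\cap U_n(z')=\varnothing\) for all large \(n\). In particular,
\(Z\) is Hausdorff.
\end{lemma}

\begin{proof}
Let \(U_n(b)=\{b\}\) for \(b\in B\), and
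\(U_n(t,r)=\pi_t^{-1}[r\res n]\). For \(e\in E\), let
\(U_n(e)=C_{s_n}\), where \(s_0\subsetneq s_1\subsetneq\cdots\) have
union \(e\).

Distinct members of \(B\cup E\) are incomparable, so their
neighborhoods are eventually disjoint. Suppose that \(z\in B\cup E\)
and \(z'=(t,r)\). For large \(n\), the map \(\pi_t\) is constant on
\(U_n(z)\), with value \(h(z\wedge t)\neq r\), and the conclusion
follows. Finally, if \((t,r)\neq(t',r')\), then \(r\), \(r'\), and
\(h(t\wedge t')\) are three distinct reals. By (P2), the neighborhoods
are disjoint as soon as the restrictions of these reals to \(n\) are
pairwise distinct.
\end{proof}

\begin{lemma}\label{lem:powers}
For \(1\leq m<\omega\), every subset of \(Z^m\) of size at most
\(\theta\) has Lindelöf closure.
\end{lemma}

\begin{proof}
Such a set is contained in \(L^m\), where
\[
 L=B_0\cup\{z\in Z:\hat z\text{ has length at most }\delta\}
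\]
for some \(B_0\in[B]^{\leq\theta}\) and some \(\delta<\theta^+\) below
which any two members of \(B_0\) differ. The open sets \(C_s\) with
\(s\) of length \(\delta\) cover \(Z\setminus L\), and each contains at
most one point of \(L\). Hence \(L\) is closed, and it suffices to prove
that \(L^m\) is Lindelöf.

Suppose that \(\cU\) is an open cover of \(L^m\) with no countable
subcover. Then there are proper \(\sigma\)-ideals \(\cI\) on \(L^m\)
containing \(\cU\). Given one, we use the words \emph{null},
\emph{positive}, and \emph{almost all} with respect to it, and define
two sets of coordinates \(i<m\):
\begin{itemize}
\item \(i\in I_1\) if there is \(w_i\in L\) such that \(x_i=w_i\) for
almost all \(x\);
\item \(i\in I_2\) if there is \(t_i\in S\) such that, for each
\(s\subsetneq t_i\), almost all \(x\) satisfy
\(x_i\in C_s\setminus C_{t_i}\).
\end{itemize}
Both sets increase with the ideal. Fix \(\cI\) for which
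\(|I_1|+|I_2|\) is largest. For positive \(P\), the larger ideal
\(\cI_P=\{A\subseteq L^m:A\cap P\in\cI\}\) then has the same sets
\(I_1\) and \(I_2\). In particular,
\begin{equation}\label{eq:null}
 \{x\in L^m:x_i=w\}\text{ is null whenever }i\notin I_1
 \text{ and }w\in Z.
\end{equation}
Put \(J=I_2\setminus I_1\) and \(K=m\setminus(I_1\cup I_2)\). Let
\(N^i_v=\pi_{t_i}^{-1}[v]\) for \(i\in J\) and \(v\in{}^{<\omega}2\),
and let \(N^i_v=C_v\) for \(i\in K\) and \(v\in T\). We abbreviate
\(\{x\in P:x_i\in A\}\) to \(P(i,A)\).

\smallskip
\noindent\emph{Claim. If \(i\in J\cup K\) and \(P\) is positive, there
are incomparable \(v,v'\) for which \(P(i,N^i_v)\) and
\(P(i,N^i_{v'})\) are positive.}
\smallskip

Let \(i\in J\). The fibers of \(x\mapsto\pi_{t_i}(x_i)\) are null. For a
value in the range of \(h\), this follows from (P3) by taking \(s\)
long enough. Any other value is taken by \(\pi_{t_i}\) at most once, so
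\eqref{eq:null} applies. If the claim failed, the \(v\) with
\(P(i,N^i_v)\) positive would form a chain. Then \(P\) would be covered
by one fiber and countably many null sets, which is impossible.

Let \(i\in K\), and suppose that the \(s\) with \(P(i,C_s)\) positive
form a chain. We construct increasing \(s_\alpha\in T\) of length
\(\alpha\), for \(\alpha\leq\delta\), such that
\(P(i,Z\setminus C_{s_\alpha})\) is null. Start with
\(s_0=\varnothing\). At a successor step, exactly one of the two
immediate extensions of the current node gives a positive set, and we
choose it. At a limit \(\alpha\), let
\(t=\bigcup_{\beta<\alpha}s_\beta\). If \(\cf\alpha=\omega\), then
almost all \(x\in P\) satisfy
\[
 x_i\in\bigcap_{\beta<\alpha}C_{s_\beta}\subseteq C_t\cup\{t\}.
\]
By \eqref{eq:null}, almost all \(x\in P\) satisfy \(x_i\in C_t\), and
in particular \(t\in T\). If \(\cf\alpha>\omega\), then \(t\in S\) by
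(T2). The set \(P'=P(i,Z\setminus C_t)\) must be null, since otherwise
\(t\) would witness \(i\in I_2\) for the ideal \(\cI_{P'}\). In both
cases we take \(s_\alpha=t\). At the end,
\(|L\cap C_{s_\delta}|\leq1\), so \(P\) is null by \eqref{eq:null}.
This contradiction proves the claim.

We now construct positive sets \(P_\sigma\) and sequences
\(v^i_\sigma\), for \(\sigma\in{}^{<\omega}2\) and \(i\in J\cup K\),
such that:
\begin{enumerate}[label=(\roman*)]
\item \(x_i\in N^i_{v^i_\sigma}\) for all \(x\in P_\sigma\);
\item \(v^i_{\sigma^\frown0}\) and \(v^i_{\sigma^\frown1}\) are
incomparable extensions of \(v^i_\sigma\);
\item \(v^i_\varnothing\) and \(v^j_\varnothing\) are incomparable if
\(i,j\in J\) and \(t_i\neq t_j\).
\end{enumerate}
If \(i,j\in J\) and \(t_i\neq t_j\), there are \(s\subsetneq t_i\) and
\(s'\subsetneq t_j\) for which the intervals \([s,t_i]\) and
\([s',t_j]\) of \(T\) are disjoint. By (P3),
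\(\pi_{t_i}(x_i)\neq\pi_{t_j}(x_j)\) for almost all \(x\). Countable
additivity therefore gives a positive \(P_\varnothing\) and sequences
\(v^i_\varnothing\), \(i\in J\), satisfying (i) and (iii). Put
\(v^i_\varnothing=\varnothing\) for \(i\in K\).

Given \(P_\sigma\), start with two copies of it and shrink them, one
coordinate at a time. At coordinate \(i\), the claim supplies an
incomparable pair for each of the two current sets. Some member of the
first pair is incomparable with some member of the second. Call these
\(v^i_{\sigma^\frown0}\) and \(v^i_{\sigma^\frown1}\), and shrink the
two sets as (i) requires. Both sequences are comparable with
\(v^i_\sigma\), because the shrunken sets are nonempty. Being
incomparable with each other, they extend it. The two sets obtained
after the last coordinate are \(P_{\sigma^\frown0}\) and
\(P_{\sigma^\frown1}\).

For \(y\in{}^\omega2\), let \(g_i(y)=\bigcup_nv^i_{y\res n}\). Each
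\(g_i\) is injective. For \(i\in K\), it takes values in \(T\cup E\),
and by (T3) fewer than \(\cc\) of its values are in \(T\). The maps
\(g_i\) with \(i\in J\) satisfy the hypotheses of
Lemma~\ref{lem:bernstein}. So there is \(y\) with
\(g_i(y)\in R_{t_i}\) for all \(i\in J\) and \(g_i(y)\in E\) for all
\(i\in K\). Define \(z\in Z^m\) by
\[
 z_i=w_i\quad(i\in I_1),\qquad
 z_i=(t_i,g_i(y))\quad(i\in J),\qquad
 z_i=g_i(y)\quad(i\in K).
\]
By the description of the local bases, (i), and the definitions of
\(I_1\) and \(I_2\), every neighborhood of \(z\) contains almost all of
\(P_{y\res n}\) for some \(n\). It therefore meets \(L^m\) in a positive
set. As \(L^m\) is closed, \(z\in L^m\). But then a member of \(\cU\)
containing \(z\) is positive, contrary to \(\cU\subseteq\cI\).
\end{proof}

\section{Sharpness of the inequality}

The space \(Z\) is not SDL, since it has too many isolated points. To
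lower the cellularity we use a coloring \(\rho:[\lambda]^2\to\omega\)
with the following property.
\begin{enumerate}[label=(C)]
\item For every \(n<\omega\) and every sequence
\(\langle a_\xi:\xi<\theta^+\rangle\) of pairwise disjoint finite
subsets of \(\lambda\), there are \(\xi<\eta\) such that
\(\rho(\alpha,\beta)\geq n\) for all \(\alpha\in a_\xi\) and
\(\beta\in a_\eta\).
\end{enumerate}
Unbounded colorings are a familiar source of chain conditions; see,
for instance, \cite{LHR}.

\begin{lemma}\label{lem:space}
Suppose that there are a \((\theta,\lambda)\)-tree and a coloring
satisfying \textup{(C)}. Then there is a zero-dimensional Hausdorff
space \(X\) with \(|X|=\lambda\), \(H\psi(X)=\omega\), and
\(c(X)\leq\theta\), in which every set of size at most \(\theta\) has
Lindelöf closure. In particular, \(X\) is SDL.
\end{lemma}

\begin{proof}
Let \(Z\) and \(B\) be as in Section~\ref{sec:tree}, and let
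\(W=\bigcup_{1\leq m<\omega}Z^m\). For \(y\in Z^m\), write \(m(y)=m\),
put \(U_n(y)=\prod_{i<m}U_n(y_i)\) for \(n<\omega\), and let
\(\{U_\alpha(y):\omega\leq\alpha<\theta\}\) be a clopen local base at
\(y\) in \(Z^m\). Since \(|W|=\lambda\), we may regard \(\rho\) as a
coloring of \([W]^2\). By Lemma~\ref{lem:sep}, each pair of distinct
\(y,y'\in W\) can be assigned an integer
\[
 d(y,y')=d(y',y)\geq\max\{\rho(y,y'),m(y),m(y')\}
\]
such that \(U_n(y)\cap U_n(y')=\varnothing\) for
\(d(y,y')<n<\omega\). Call \(a\subseteq W\times\theta\)
\emph{admissible} if it contains no two pairs \((y,n),(y',n)\) with
\(y\neq y'\) and \(d(y,y')<n<\omega\).

Fix a bijection \(\ell:B\to W\times\theta\). For \(x\in Z^m\), put
\[
 \supp(x)=\{\ell(x_i):i<m,\ x_i\in B\}.
\]
Let \(X_m\) consist of the \(x\in Z^m\) whose support is admissible and
contains no pair \((y,n)\) with \(m\leq n<\omega\). The points of \(B\)
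are isolated, so each \(x\in Z^m\) has a neighborhood on which all
supports contain \(\supp(x)\). Hence \(X_m\) is closed in \(Z^m\). Let
\(X=\bigcup_mX_m\). It has size \(\lambda\), because \(X_1\) contains
every \(b\in B\) with \(\ell(b)\in W\times\{0\}\). Give \(X\) the
coarsest topology in which all the sets
\[
 G(y,\alpha)=\{x\in X:x\in U_\alpha(y)\text{ or }
 (y,\alpha)\in\supp(x)\},\qquad(y,\alpha)\in W\times\theta,
\]
are clopen. Each of them meets \(X_m\) in a set that is clopen for the
product topology. Thus the inclusion of \(X_m\), with the product
topology, into \(X\) is continuous.

We first check that, for distinct \(y,y'\in W\),
\begin{equation}\label{eq:disj}
 G(y,n)\cap G(y',n)=\varnothing
 \qquad\text{whenever }d(y,y')<n<\omega .
\end{equation}
Suppose that \(x\) lies in the intersection. It cannot belong to both
\(U_n(y)\) and \(U_n(y')\), and its support cannot contain both
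\((y,n)\) and \((y',n)\). By symmetry, we may assume that
\(x\in U_n(y)\) and \((y',n)\in\supp(x)\). But then
\(n<m(x)=m(y)\leq d(y,y')\). This proves \eqref{eq:disj}. Since
\(y\in G(y,n)\) for \(y\in X\), the space \(X\) is Hausdorff and
\(H\psi(X)=\omega\).

We next bound the cellularity. A base of \(X\) is given by the sets
\[
 O(a,a')=\bigcap_{k\in a}G(k)\setminus\bigcup_{k\in a'}G(k),
\]
where \(a,a'\subseteq W\times\theta\) are finite. Such a set is
nonempty if and only if \(a\) is admissible and
\(a\cap a'=\varnothing\). Necessity follows from \eqref{eq:disj}. For
sufficiency, take \(m\) greater than \(|a|\), than every \(m(y)\) with
\(y\) occurring in \(a\cup a'\), and than every finite second
coordinate occurring in \(a\). Choose \(x\in Z^m\) with \(\supp(x)=a\),
filling the unused coordinates with points outside \(B\). Then
\(x\in X_m\). For \(k\in a\cup a'\), we have \(x\in G(k)\) exactly when
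\(k\in a\). So \(x\in O(a,a')\).

Let \(O(a_\xi,a'_\xi)\), \(\xi<\theta^+\), be nonempty, and let
\(F_\xi\) be the projection of \(a_\xi\cup a'_\xi\) to \(W\). After
thinning out, we may assume that:
\begin{itemize}
\item the sets \(F_\xi\) form a \(\Delta\)-system with root \(F\);
\item \(a_\xi\cap(F\times\theta)\) and \(a'_\xi\cap(F\times\theta)\) do
not depend on \(\xi\);
\item some \(N<\omega\) exceeds all finite second coordinates in all
the \(a_\xi\).
\end{itemize}
By (C), there are \(\xi<\eta\) with \(d(y,y')\geq\rho(y,y')\geq N\) for
all \(y\in F_\xi\setminus F\) and \(y'\in F_\eta\setminus F\). Then
\(a_\xi\cup a_\eta\) is admissible and disjoint from
\(a'_\xi\cup a'_\eta\). Hence the two basic sets meet, and
\(c(X)\leq\theta\).

Finally, let \(A\in[X]^{\leq\theta}\). Let \(A'\) consist of \(A\)
together with all \(y\in X\) that occur as first coordinates in the
supports of points of \(A\). Then \(|A'|\leq\theta\). Let \(L_m\) be
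the closure of \(A'\cap X_m\) in \(Z^m\). It is a subset of \(X_m\). By
Lemma~\ref{lem:powers} it is Lindelöf in the product topology, and
therefore also as a subspace of \(X\). If \(y\in X_m\setminus L_m\),
then \(y\notin A'\) and some \(U_\alpha(y)\) misses \(A'\). It follows
that \(G(y,\alpha)\) misses \(A\). So the closure of \(A\) in \(X\) is
a closed subset of the Lindelöf subspace \(\bigcup_mL_m\).

Since \(c(X)\leq\theta\), this applies to every strongly discrete set.
\end{proof}

To obtain the tree we use a special case of the Key Lemma of
Hamkins~\cite{Hamkins}. Call a sequence \emph{fresh} over a model if it
is not in the model although all its proper initial segments are. The
lemma says that adding a Cohen real and then forcing with a countably
closed poset adds no binary sequence that is fresh over the ground
model and whose length has uncountable cofinality.

\begin{lemma}\label{lem:forcing}
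Assume GCH, and let \(\cf\lambda>\theta^+\). There is a
cofinality-preserving forcing extension in which
\begin{equation}\label{eq:arith}
 2^\nu=\theta^+\quad(\omega\leq\nu<\theta),\qquad
 2^\theta=2^{\theta^+}=\lambda,
\end{equation}
and there are a \((\theta,\lambda)\)-tree and a coloring satisfying
\textup{(C)}.
\end{lemma}

\begin{proof}
First add \(\lambda\) Cohen subsets of \(\theta^+\), and call the
resulting model \(V\). In \(V\), we have \(\theta^{<\theta}=\theta\),
\(2^\theta=\theta^+\), and \(2^{\theta^+}=\lambda\). Put
\(T=({}^{<\theta^+}2)^V\). Form three further extensions:
\begin{itemize}
\item \(V_1\), by adding one Cohen real to \(V\);
\item \(V_2\), by adding \(\rho:[\lambda]^2\to\omega\) to \(V_1\) with
the partial functions in \(V_1\) of size less than \(\theta\);
\item \(V_3\), by adding \(\theta^+\) Cohen reals to \(V_2\).
\end{itemize}
The middle forcing is \({<}\theta\)-closed and \(\theta^+\)-cc, and it
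adds \(\lambda\) subsets of \(\theta\). Thus cofinalities are preserved,
and the usual count of names gives \eqref{eq:arith} in \(V_3\); see
\cite{Kunen}.

Property (T1) holds in \(V_3\), since \(|T|=\theta^+=\cc\) and we may
take \(B=({}^{\theta^+}2)^V\).

For (T2), suppose that a condition \(p\) of the last forcing forces
that \(\dot t\) has length \(\delta<\theta^+\) and that its proper
initial segments lie in \(T\), where \(\nu=\cf\delta>\omega\). Choose
conditions \(p_\xi\leq p\), for \(\xi<\nu\), deciding
\(\dot t\res\delta_\xi\), where the \(\delta_\xi\) increase to
\(\delta\). We may assume that these finite conditions are pairwise
compatible and that their domains form a \(\Delta\)-system. Their
common part \(p'\leq p\) forces that cofinally many \(p_\xi\) belong to
the generic filter. The decided values cohere, so \(p'\) forces
\(\dot t\) to be their union, which is in \(V_2\). Hence every \(t\) as
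in (T2) belongs to \(V_2\). By Hamkins's lemma it belongs to \(V\), and
so to \(T\).

For (T3), observe that each of the three steps is either ccc or
countably closed. So every countable \(A\subseteq T\) in \(V_3\) is
contained in a countable set \(A'\subseteq T\) from \(V\). If \(t\in T\)
is the union of a subset of \(A\), it is determined by
\(\{s\in A':s\subseteq t\}\), which is a subset of \(A'\) lying in
\(V\). There are at most \((2^\omega)^V\leq\theta<\cc\) such subsets.

We verify (C) first in \(V_2\). Fix \(n\), and let \(q\) force that
\(\langle\dot a_\xi:\xi<\theta^+\rangle\) is a sequence of pairwise
disjoint finite sets. In \(V_1\), choose \(q_\xi\leq q\) forcing
\(\dot a_\xi=a_\xi\), and sets \(d_\xi\supseteq a_\xi\) of size less
than \(\theta\) with
\(\operatorname{dom}q_\xi\subseteq[d_\xi]^2\). As
\(\theta^{<\theta}=\theta\), we may assume that the \(d_\xi\) form a
\(\Delta\)-system with root \(d\) and that all \(q_\xi\res[d]^2\) are
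equal. The conditions are then pairwise compatible, so the \(a_\xi\)
are pairwise disjoint. Choose \(\xi<\eta\) such that \(a_\xi\) and
\(a_\eta\) miss \(d\). No pair \(\{\alpha,\beta\}\) with
\(\alpha\in a_\xi\) and \(\beta\in a_\eta\) is in the domain of
\(q_\xi\cup q_\eta\). We can therefore extend this condition to give
all these pairs color \(n\).

The last forcing preserves (C). Given a name for a sequence as in (C),
choose, below any prescribed condition, conditions \(p_\xi\) deciding
its terms. Some \(\theta^+\) of them are pairwise compatible, and the
corresponding finite sets are pairwise disjoint. Apply (C) in \(V_2\)
to these sets to get \(\xi<\eta\). Then \(p_\xi\cup p_\eta\) forces the
required conclusion.
\end{proof}

\begin{theorem}\label{thm:example}
Assume GCH. Let \(\theta\) be an uncountable regular cardinal, and let
\(\lambda\) be a cardinal with \(\cf\lambda>\theta^+\). In some
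cofinality-preserving extension, \(2^\nu=\cc=\theta^+\) for all
infinite \(\nu<\theta\), and there is a zero-dimensional Hausdorff SDL
space \(X\) with \(H\psi(X)=\omega\) and
\[
 |X|=\lambda=2^{\Fsd(X)}=2^{<\cc}=2^{\cc}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:space} in the model of Lemma~\ref{lem:forcing}.
There \(2^{<\cc}=2^\theta=2^{\cc}=\lambda\). Since
\(\Fsd(X)\leq c(X)\leq\theta\), Theorem~\ref{thm:main} gives
\(\lambda\leq2^{\Fsd(X)}\leq2^\theta=\lambda\).
\end{proof}

Thus both bounds in Theorem~\ref{thm:main} are attained by a space
larger than \(2^{H\psi(X)}\). The simplest case is \(\theta=\omega_1\)
and \(\lambda=\omega_3\), where \(\cc=\omega_2\) and \(|X|=\omega_3\).
Together with Corollary~\ref{cor:gch}, this settles the status of
\eqref{eq:clean}.

\begin{corollary}
If ZFC is consistent, then it neither proves nor refutes that
\(|X|\leq2^{H\psi(X)}\) for every Hausdorff SDL space \(X\). The same
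is true for Tychonoff SDL spaces.
\end{corollary}

\begin{remark}
Nor can \(H\psi\) be weakened to \(\psi_c\), even for countably tight
spaces. This is shown in ZFC by a space of the kind constructed in
\cite{Uspenskii}. Let \(\tau\) be any infinite cardinal. For
\(n\geq1\), let \(Y_n\) consist of the points of \([0,1]^\tau\) with
exactly \(n\) nonzero coordinates, each of the form \(k/2^n\) with
\(k\) odd. The space \(Y=\bigcup_nY_n\) has size \(\tau\). It is dense
in the cube, hence ccc, and its countable subsets have countable
closures. So \(Y\) is SDL. It lies in a \(\Sigma\)-product of
intervals, so \(t(Y)=\omega\). Each \(Y_n\) is closed and discrete in
\(Y\), so \(Y\) has a \(G_\delta\) diagonal and \(\psi_c(Y)=\omega\).
This also gives a negative answer to \cite[Question 3.3]{BSsdl}, which
asks whether SDL spaces with a \(G_\delta\) diagonal have size at most
\(\cc\).
\end{remark}

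\end{document}
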